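\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lmm}{Lemma}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\def\Pr{{\mathbf P}}
\def\E{{\mathbf E}}
\def\1{{\mathbf 1}}
\def\F{{\mathcal F}}
\def\W{{\mathcal W}}
\def\NN{{\mathcal N}}
\def\D{{\mathcal D}}
\def\H{{\mathcal H}}
\def\tO{{\tilde O}}
\def\tU{{\tilde U}}
\def\bU{{\bar U}}
\def\eps{\varepsilon}
\let\phi=\varphi
\def\qed{\hfill\rule{.2cm}{.2cm}\medskip}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Fluctuations and mixing of random Bulgarian solitaire}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The stationary measure of random Bulgarian solitaire with $N$ cards is known to concentrate near a triangle. We prove that the fluctuation exponent is $1/6$, for the number of piles and for the sizes of all piles away from the two corners of the triangle. The variances are asymptotic to $N^{1/3}\ln N$ times constants which we identify. We also prove that the game needs $N^{5/6+o(1)}$ moves to forget a typical configuration, and that from the worst configuration it has a cutoff at time $N/p$.
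\\[0.3cm]
{\bf Keywords:} random partition, fluctuation exponent, Burgers equation, mixing time, cutoff
\end{abstract}

\section{Introduction and results}

Let $N$ cards be arranged in piles, and fix $p\in(0,1)$. In one move each pile, independently of the others, gives up one card with probability~$p$, and these cards become a new pile. Disregarding the order of the piles, one gets an irreducible aperiodic Markov chain on the partitions of~$N$. This is the {\it random Bulgarian solitaire\/} of Popov~\cite{P}. For $p=1$ it is the classical deterministic game~\cite{G}, whose recurrent configurations are triangles up to one card per pile~\cite{Br}; see \cite{Dr,Me} for surveys.

Popov proved that a stationary configuration is, with high probability, within distance $N^{1/2-a}$ of a triangle, for any $a<1/144$. He conjectured that the typical deviation has order~$N^{1/4}$. Later work on stochastic versions of the game, such as~\cite{EJS}, concerns limit shapes under other rules. We know of no published improvement of Popov's bound, and of no estimate of the mixing time.

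In this paper we find the size of the fluctuations and the time needed to reach equilibrium. It turns out that the scale $N^{1/4}$ concerns only the few largest piles. The rest of the configuration is much more rigid, because of a nonlinear effect: the number of piles obeys a Burgers equation forced by white noise, and shocks destroy long waves before the noise has time to build them up.

We now fix the notation. A configuration is written $S=(k_1,k_2,\ldots)$, where $k_1\geq k_2\geq\ldots$ and $k_j=0$ if $j$ exceeds the number of piles~$\ell(S)$. Let $S_t$ be the configuration after $t$ moves and $\pi=\pi_{p,N}$ the stationary measure. The triangle of~\cite{P} has piles $n_j=\lceil (2Np)^{1/2}-pj\rceil^+$. Put $J=N^{1/4}\ln^2N$, and say that $j$ is {\it in the bulk\/} if $J\leq j\leq (2N/p)^{1/2}-J$. Limits are taken as $N\to\infty$ with $p$ fixed.

\begin{theo}\label{t_upper}
There is $c=c(p)>0$ such that for all large~$N$, with $\pi$-probability at least $1-e^{-c\ln^2N}$,
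\[
|\ell(S)-(2N/p)^{1/2}|\leq N^{1/6}\ln^5N
\quad\mbox{and}\quad
\max_{j\geq J}|k_j-n_j|\leq N^{1/6}\ln^5N .
\]
\end{theo}

The exponent $1/6$ is exact, and we can compute the variance asymptotically. The constant comes from the following variational problem. Let $M$ be a power of two, let ${\mathcal B}_1,{\mathcal B}_2,\ldots$ be independent standard two-sided Brownian motions, and put
\begin{equation}\label{opw}
{\mathcal M}_M=\max_{h\in{\mathbb R}^{M+1},\ h_0=h_M=0}\Big(\sum_{i=1}^{M-1}{\mathcal B}_i(h_i)-\frac12\sum_{i=1}^M(h_i-h_{i-1})^2\Big).
\end{equation}
Otto, Palmieri and Wagner \cite[Theorem~2]{OPW}, following work on grid matching~\cite{LS} and on the random field Ising model~\cite{DW}, proved that there is $\alpha\in(0,\infty)$ with the following property. As $M\to\infty$, ${\mathcal M}_M/(M\ln M)\to\alpha$ in $L^1$, and the quadratic term at the maximizer, divided by $M\ln M$, tends to $\alpha/3$ in~$L^1$. We use this result only for part~(i) of the next theorem.

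\begin{theo}\label{t_var}
The following holds under $\pi$, uniformly for $j$ in the bulk.
\begin{itemize}
\item[(i)] We have
\[
\Var \ell(S)\sim\frac{2\alpha(1-p)^{2/3}}{3p}\,N^{1/3}\ln N,
\]
and $\E(k_j-n_j)^2\sim\Var k_j\sim p^2\Var\ell(S)$.
\item[(ii)] For each $\delta>0$, $\sup_a\pi(|\ell(S)-a|\leq N^{1/6-\delta})\to0$, and the same is true for~$k_j$.
\end{itemize}
\end{theo}

Popov measured the deviation by $\max_{j\geq1}|k_j-n_j|$. This is at most $N^{1/4+o(1)}$ by Lemma~\ref{l_profile}, and the binomial fluctuation of the youngest pile already makes it exceed $N^{1/4}$ with probability bounded away from zero. So the conjectured exponent is right for this maximum, but it is wrong for every pile in the bulk.

Next we consider convergence to equilibrium. Let $\dist(S,t)$ be the total variation distance between $\pi$ and the law of $S_t$ when the game starts from~$S$. Put $\tau(S)=\max\{k_1/p,\ell(S)\}$.

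\begin{theo}\label{t_mix}
\begin{itemize}
\item[(i)] For all large $N$ and every $S$,
\begin{align*}
\dist(S,t)&\leq 1/N&&\mbox{if } t\geq\tau(S)+N^{5/6}\ln^{11}N,\\
\dist(S,t)&\geq 1-1/N&&\mbox{if } t\leq\tau(S)-N^{1/2}\ln N.
\end{align*}
\item[(ii)] If $\delta>0$ and $t\leq N^{5/6-\delta}$, then $\sum_S\pi(S)\dist(S,t)\to1$.
\end{itemize}
\end{theo}
Thus the mixing time from a $\pi$-typical configuration is $N^{5/6+o(1)}$. Since $\max_S\tau(S)=N/p$, the chain has a cutoff at time $N/p$.

Here is a heuristic explanation of the exponents. There are about $m\approx(2N/p)^{1/2}$ piles, and each lives for about $m$ moves; call this period a {\it turn}. A pile born when there are $m+x$ piles lives for $m+x$ moves, with an error of variance $\sigma^2\asymp m$. Write time as $nm+y$. Then $x$ roughly satisfies
\[
\partial_nx+x\,\partial_yx=\tfrac12\sigma^2\partial_y^2x+\sigma\cdot(\mbox{space-time white noise})
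\]
on a circle of length~$m$. Without the nonlinear term, $x$ would have order $m^{1/2}\asymp N^{1/4}$. However, a wave of length~$h$ and height~$a$ breaks after $h/a$ turns, and in that time the noise changes its height by $\sigma a^{-1/2}$. Hence $a\approx\sigma^{2/3}\asymp N^{1/6}$ for every~$h$ above the viscous scale $m^{2/3}$. Summing over dyadic~$h$ gives the logarithm in the variance. The longest wave lives for $m/a$ turns, that is, for about $N^{5/6}$ moves.

Several tools in the proofs have earlier sources. Ordering the piles by age was used in~\cite{EJS}, and for $p=1$ the recursion for the number of piles appears in~\cite{Br}. The nonlinear part of our exact equation is Brenier's transport-collapse scheme~\cite{Bre}. We adapt to it Oleinik's one-sided bound and the usual semiconcavity argument for Hamilton--Jacobi equations~\cite{CS}; logarithmic velocity bounds in bounded potentials appear in~\cite{KKS}. Our coupling is in the spirit of the area martingales of~\cite{Mu,La}.

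\section{Proofs}

Section~\ref{s_rep} derives an approximate equation for the number of piles. Section~\ref{s_upper} contains the main estimate, Lemma~\ref{l_half}, and the proof of Theorem~\ref{t_upper}. Theorems~\ref{t_var} and~\ref{t_mix} are proved in Sections~\ref{s_var} and~\ref{s_mix}.

Throughout, $N$ is large, only times up to $N^3$ are considered, and
\[
q=1-p,\quad L=\ln N,\quad m=\lfloor(2N/p)^{1/2}\rfloor,\quad \sigma^2=2qm/p,\quad B_*=L^{14/3}m^{1/3}.
\]
Constants $c,C$ do not depend on $N$ or on the initial configuration~$S$. We write $\tO(a)$ for $O(aL^C)$. A quantity is {\it negligible\/} if it is $O(e^{-cL^2})$, and an event holds {\it with overwhelming probability\/} (w.o.p.) if its complement has negligible probability. We take union bounds over polynomially many events without comment. For functions with polynomially bounded derivatives, a fine grid then makes such bounds uniform in a real variable.

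A variable $Z$ has {\it variance proxy\/}~$v$ if $\E e^{\lambda Z}\leq e^{\lambda^2v/2}$ for all real $\lambda$. In that case $|Z|\leq L\sqrt v$ w.o.p.

Let $g_k$ be the centered Gaussian density of variance $k\sigma^2$, and $\Gamma^kf=g_k*f$. We shall only convolve functions of at most linear growth, with polynomial constants. So $g_k$ and its derivatives may be cut off at distance $L\sigma\sqrt k$, keeping their total mass, with a negligible error.

\subsection{Representation via the number of piles and its properties}\label{s_rep}

Give the initial piles distinct labels in $(-N,0]$, and give label $s$ to the (possibly empty) pile created at move~$s$. Let $\xi_{s,u}$, $s<u$, be independent Bernoulli($p$) coins. Pile $s$, if nonempty, loses a card at move~$u$ when $\xi_{s,u}=1$. Let $Y_s(t)$ be its size at time~$t$, let $d_s$ be the first time $t\geq s$ at which it is empty, and put $\ell_t=\ell(S_t)$. For $1\leq s\leq t$,
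\[
Y_s(t)=\Sigma_s(t)^+,\qquad
\Sigma_s(t)=\sum_{r<s:\,Y_r(s-1)>0}\xi_{r,s}-\sum_{u=s+1}^t\xi_{s,u}.
\]
Let $\F_t$ be generated by $S$ and the coins with $u\leq t$. Given $\F_{s-1}$, the variable $\Sigma_s(t)$ has the law of $\beta_{\ell_{s-1}}-\beta'_{t-s}$, where $\beta_l$ and $\beta'_a$ denote independent Binomial$(l,p)$ and Binomial$(a,p)$ variables.

Put $\eta_{s,u}=(\xi_{s,u}-p)/p$, so that $\Var\eta_{s,u}=q/p$. We reveal the coins in order of increasing~$u$, and for equal $u$ in order of increasing~$s$. If coefficients $c_{s,u}$ are predictable for this order and $\sum c_{s,u}^2\leq v$ surely, then $\sum c_{s,u}\eta_{s,u}$ has variance proxy $Cv$ by Hoeffding's lemma.

\begin{lmm}\label{l_count}
Let $k\geq0$, and let $A\subset[1,t]\cap[t-4m,t]$ be a deterministic set of labels. Then, w.o.p.,
\[
\Big|\sum_{s\in A}\big(\1\{Y_s(t)>k\}-\Pr[Y_s(t)>k\mid\F_{s-1}]\big)\Big|\leq L^2|A|^{1/2}.
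\]
\end{lmm}

\noindent{\it Proof.}
Suppose that a term of $\Sigma_s(t)$ is revealed and $i$ terms remain hidden. The conditional probability of $\{Y_s(t)>k\}$ changes by a predictable multiple of the corresponding~$\eta$. The coefficient is at most the largest atom of the sum of the hidden terms, hence at most $C(i+1)^{-1/2}$. So the squared coefficients for one pile add up to at most $CL$. Each coin concerns at most two piles, which gives the variance proxy $CL|A|$.
\qed

\begin{lmm}\label{l_rough}
Let $t_0=\lceil\tau(S)+Lm\rceil$. The following holds w.o.p.
\begin{itemize}
\item[(i)] At each time $t\geq t_0$ all nonempty piles have labels in $(t-4m,t]$.
\item[(ii)] For $s>m$ we have $\ell_{s-1}\leq3m$, and all partial sums of the centered terms of $\Sigma_s(s+4m)$ are at most $pL\sqrt m/2$ in absolute value. In particular, for $s\leq t\leq s+4m$,
\[
|d_s-s-\ell_{s-1}|\leq L\sqrt m,\qquad |Y_s(t)-p(\ell_{s-1}-t+s)^+|\leq L\sqrt m .
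\]
\item[(iii)] $|\ell_t-m|\leq m^{4/5}/2$ for $t\geq t_0+Cm^{5/4}$.
\end{itemize}
\end{lmm}

\noindent{\it Proof.}
At any time at most $m+3$ piles have more than $pm/2$ cards, and w.o.p.\ all the others are emptied within $m$ moves. Thus $\ell_t\leq3m$ for $t\geq m$, and (ii) follows from Hoeffding's maximal inequality. For $1\leq s\leq m$ we have $\ell_{s-1}\leq\ell(S)+m$. Since $t_0=O(m^2)$, Hoeffding's inequality also shows that w.o.p.\ all piles with labels $s\leq m$ are empty at time~$t_0$. This proves~(i).

For (iii) we show by induction on $k$ that
\begin{equation}\label{ole0}
\ell_{t'}-\ell_t\leq (t'-t)/k+3kL\sqrt m\qquad\mbox{for } t_0+5km\leq t\leq t'.
\end{equation}
The case $k=1$ is clear, because one pile is created per move. Now let $t\geq t_0+5(k+1)m$. Let $s_1$ be the first label $s\geq t-4m$ with $d_s>t'$, and $s_0$ the last label in $[t-4m,s_1)$ with $d_s\leq t$. By (ii) and~(\ref{ole0}),
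\[
t'-t\leq d_{s_1}-d_{s_0}\leq(1+1/k)(s_1-s_0)+(3k+2)L\sqrt m .
\]
Every pile strictly between $s_0$ and $s_1$ is emptied during $(t,t']$. Hence $\ell_{t'}-\ell_t\leq t'-t-(s_1-s_0-1)$, which gives (\ref{ole0}) for $k+1$.

Take $k=\lceil m^{1/4}\rceil$. For $t\geq t_0+Cm^{5/4}$ and $0\leq a\leq4m$ we get
\[
\ell_t-CLm^{3/4}\leq\ell_{t-a-1}\leq\ell_{t-4m-1}+CLm^{3/4}.
\]
Counting the cards at time $t$ with the help of (i) and (ii),
\[
\sum_{a=0}^{4m}(\ell_{t-a-1}-a)^+=m^2/2+O(Lm^{3/2}).
\]
Therefore $\ell_t\leq m+CLm^{3/4}$ and $\ell_{t-4m-1}\geq m-CLm^{3/4}$, which proves~(iii).
\qed

We now introduce the equation. Fix $B\in[B_*,m^{4/5}]$ and an interval $I\subset[t_0,N^3]$, and put $D=B+L\sqrt m$. For real $y$, let $x(y)=\ell_{\lfloor y\rfloor}-m$ if $y\in I$, and $x(y)=0$ otherwise. Let $U$ be a primitive of~$x$. Define
\begin{align*}
f_y(z)&=(y+x(y)-z)^+-(y-z)^+-x(y)\1\{y>z\},\\
F(z)&=\int f_y(z)\,dy=\int_0^\infty\big[(x(z-r)-r)^++(-x(z+r)-r)^+\big]dr,\\
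x^\sharp(z)&=\int\big(\1\{y+x(y)>z\}-\1\{y>z\}\big)dy .
\end{align*}
Then $(U-F)'=x^\sharp$. The function $f_y$ is nonnegative, vanishes at distance more than $|x(y)|$ from~$y$, and has integral $x(y)^2/2$. If $|x|\leq B$, then $0\leq F\leq B^2$, $|x^\sharp|\leq B$, and
\begin{equation}\label{Flip}
F(z)\leq a^2/2+2B\sup_{|y-z|\leq B}|x(y)-a|\qquad\mbox{for all real }a.
\end{equation}
The corresponding lower bound holds if $|a|\leq B$.

For integer $z\geq10m$ put
\[
\chi_{s,u}(z)=\1\{s\leq z<u\leq s+m\},\qquad W(z)=-\sum_{s,u}\chi_{s,u}(z)\eta_{s,u}.
\]
Let $\partial(z)$ be the set of pairs with $z-2m\leq s<u\leq z+m$ for which at least one of $|s-z|$, $|u-z|$, $|u-s-m|$ is at most $2D$. Note that $|\partial(z)|\leq CmD$. The field $W$, and the field $W^\circ$ below, are extended to real $z$ by taking integer parts, and vanish for $z<10m$.

\begin{lmm}\label{l_eq}
There are a number $c_N=O(m)$ and a field
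\[
W^\circ(z)=\sum_{(s,u)\in\partial(z)}c^\circ_{s,u}(z)\eta_{s,u},
\]
with predictable coefficients bounded by~$2$, such that the following holds. Put $\W=W+W^\circ$, and define $\NN$ by
\begin{equation}\label{main}
U(z+m)=\Gamma(U-F)(z)+c_N+\NN(z).
\end{equation}
W.o.p., if $|x|\leq B$, then for all $z\in I$ at distance at least $10m$ from the ends of~$I$,
\begin{equation}\label{errors}
|\NN(z)-\W(z)|\leq CD^2/\sqrt m,\qquad |\NN'(z)|\leq C(L^2\sqrt D+D^2/m).
\end{equation}
\end{lmm}

\noindent{\it Proof.}
Let $z$ be an integer and $t=z+m$. Put $\Psi(a,l)=p^{-1}\E(\beta_l-\beta'_a)^+$. Revealing the coins one at a time gives
\[
\frac1p\sum_{s=t-4m}^tY_s(t)=\sum_{a=0}^{4m}\Psi(a,\ell_{t-a-1})+\sum_{s,u}c_{s,u}\eta_{s,u},
\]
where $c_{s,u}=0$ for $u>t$, and otherwise
\[
c_{s,u}=\1\{Y_s(u-1)>0,\ u\geq t-4m\}P_u-\1\{s\geq t-4m\}P_s .
\]
Here $P_u$ is the probability, given the coins revealed before $\xi_{s,u}$, that $\Sigma_u(t)$ with this coin omitted is at least~$0$. Likewise $P_s$ is the probability that $\Sigma_s(t)$ with this coin omitted is at least~$1$. Define $c^\circ_{s,u}(z)=\chi_{s,u}(z)-c_{s,u}$.

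Assume that $|x|\leq B$ and that the conclusions of Lemma~\ref{l_rough} hold. For $r\in\{s,u\}$ with $|r-z|>2D$, Hoeffding's inequality shows that $P_r-\1\{r>z\}$ is negligible. Also, $Y_s(u-1)>0$ if and only if $u-s\leq m$, unless $|u-s-m|\leq2D$. For $u\leq t$ we have
\[
\1\{u-s\leq m,\ u>z\}-\1\{s>z\}=\chi_{s,u}(z).
\]
It follows that $c_{s,u}-\chi_{s,u}(z)$ is negligible outside $\partial(z)$. Since there are $N$ cards, up to a negligible error
\begin{equation}\label{cards}
\sum_{a=0}^{4m}\Psi(a,\ell_{t-a-1})=N/p+\W(z).
\end{equation}

Let $Z$ be a standard Gaussian variable and $\psi(y)=\E(y+\sigma Z)^+$. If $|l-m|\leq B$ and $|a-m|\leq D$, then $(\beta_l-\beta_a')/p$ has mean $l-a$ and standard deviation $\sigma(1+O(D/m))$. The Berry--Esseen bounds in the $L^1$ and in the uniform distance~\cite{CGS} give
\[
|\Psi(a,l)-\psi(l-a)|\leq CD/\sqrt m,\qquad
|\Pr[\beta_l>\beta'_a]-\psi'(l-a)|\leq CD/m .
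\]
For the other $a\in[0,4m]$ both differences are negligible. Next, replacing a sum by an integral,
\begin{align*}
\sum_{a=0}^{4m}&\big[\psi(\ell_{t-a-1}-a)-\psi(m-a)\big]\\
&=\int_{t-4m-1}^t\big[\psi(y+x(y)-z)-\psi(y-z)\big]dy+O(D)\\
&=U(t)-\Gamma(U-F)(z)+O(D).
\end{align*}
The last step holds because, for $|z'-z|\leq m/2$, the integral of $(y+x(y)-z')^+-(y-z')^+$ over the same range is $U(t)-U(z')+F(z')$. Together with~(\ref{cards}) this proves the first bound in~(\ref{errors}), with $c_N=N/p-\sum_{a=0}^{4m}\psi(m-a)=O(m)$.

For the second bound, write $\ell_t=\sum_{a=0}^{4m}\1\{Y_{t-a}(t)>0\}$. If $|a-m|>D$, the indicator equals $\1\{a<m\}$. Applying Lemma~\ref{l_count} to the other terms, we get
\[
\ell_t=\sum_{a=0}^{4m}\psi'(\ell_{t-a-1}-a)+O(L^2\sqrt D+D^2/m).
\]
The same passage to an integral shows that this sum equals $m+\Gamma x^\sharp(z)+O(D/\sqrt m)$. Since $\NN'(z)=x(z+m)-\Gamma x^\sharp(z)$, the bound follows. Passing to real $z$ adds errors $O(B)$ and $O(B/\sigma)$ respectively, which are harmless.
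\qed

The next lemma collects what we need to know about the noise. We write $\|\phi\|$ for the total variation norm.

\begin{lmm}\label{l_noise}
Let $\phi_1,\ldots,\phi_n$ be deterministic signed measures with bounded supports in $[10m,\infty)$, and suppose that each interval of length $m$ meets at most $\nu$ of the supports. Put $w_k=D+\mathop{\rm diam}(\mathop{\rm supp}\phi_k)$ if $\phi_k$ has total mass zero, and $w_k=m$ otherwise. Then $\sum_k\int\W\,d\phi_k$ has variance proxy $C\nu m\sum_kw_k\|\phi_k\|^2$. The same holds for $W$, and it holds for $W^\circ$ with $D$ in place of~$w_k$.
\end{lmm}

\noindent{\it Proof.}
The vector $\chi(z)$ has at most $m^2$ nonzero entries, and it differs from $\chi(z')$ in at most $2m|z-z'|$ entries for integer $z,z'$. By Minkowski's inequality, the squared coefficients of $\int W\,d\phi_k$ add up to at most $Cmw_k\|\phi_k\|^2$. Those of $\int W^\circ d\phi_k$ add up to at most $CmD\|\phi_k\|^2$. Each coin occurs for at most $C\nu$ values of~$k$, and the Cauchy--Schwarz inequality finishes the proof.
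\qed

\subsection{Proof of Theorem~\ref{t_upper}}\label{s_upper}

The main step is to show that any bound on $x$ larger than $B_*$ improves itself. The plan is as follows:
\begin{itemize}
\item we prove a one-sided Lipschitz bound for $x$;
\item we remove the noise from (\ref{main}) by subtracting from $U$ a function with small derivative;
\item we bound the second differences of what remains from above, on all dyadic scales;
\item we sum over the scales.
\end{itemize}

\begin{lmm}\label{l_half}
Let $\eps=L^{-2}$ and $B\in[B_*,m^{4/5}]$. Let $n$ be the power of two for which $\theta:=m/n\in(\eps B/2,\eps B]$, and let $I=[t-20nm,t+20nm]\subset[t_0,N^3]$. W.o.p., if $|x|\leq B$, then $|x(t)|\leq B/2$.
\end{lmm}

\noindent{\it Proof.}
Assume that $|x|\leq B$, and put $I'=[t-10nm,t+10nm]$. In our range of~$B$, the two errors in (\ref{errors}) are at most $\eps^2B^2$ and $m^{-1/13}B$.

\medskip\noindent\underline{Step 1}. Suppose that
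\begin{equation}\label{ole}
x(y')-x(y)\leq(y'-y)/k+e
\end{equation}
for all $y\leq y'$ in some interval. Let $z\leq z'$ lie in that interval, at distance more than $B$ from its ends. Put
\[
y_1=\inf\{y:y+x(y)>z'\},\qquad y_0=\sup\{y<y_1:y+x(y)\leq z\}.
\]
By (\ref{ole}), $z'-z\leq(1+1/k)(y_1-y_0)+e$. Hence
\[
x^\sharp(z')-x^\sharp(z)=z'-z-|\{y:z<y+x(y)\leq z'\}|\leq\frac{z'-z}{k+1}+e .
\]
Now $x(z+m)=\Gamma x^\sharp(z)+\NN'(z)$. So (\ref{ole}) holds with $k+1$ and $e+3m^{-1/13}B$ in place of $k$ and $e$, on an interval shorter by $20m$ at each end. It holds on $I$ with $k=e=1$. After $\lceil\eps^{-4}\rceil$ steps we obtain
\begin{equation}\label{onesided}
x(y')-x(y)\leq\eps^4(y'-y)+\eps^2B\qquad\mbox{for }y\leq y'\mbox{ in }I'.
\end{equation}

\medskip\noindent\underline{Step 2}. Let $K_k$ be the uniform distribution on $[-kB,kB]$, with $K_0$ the unit mass at~$0$. Define
\[
V(y)=\NN(y-m)+\sum_{k=1}^n\Big(1-\frac kn\Big)(g_k*K_k*\W)(y-(k+1)m).
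\]
A summation by parts gives
\begin{align}
V(z+m)&-\Gamma V(z)-\NN(z)=\Gamma(\W-\NN)(z-m)\nonumber\\
&+\sum_{k=1}^n\Big(1-\frac kn\Big)(g_k*(K_k-K_{k-1})*\W)(z-km)\nonumber\\
&-\frac1n\sum_{k=1}^n(g_k*K_{k-1}*\W)(z-km).\label{corr}
\end{align}
We apply Lemma~\ref{l_noise}. After the cutoff, the $k$th kernel has support of diameter at most $C(kB+L\sigma\sqrt k)\leq Cm/\eps$, so $\nu\leq CL^2$. The kernels $(g_k*K_k)'$ and $B^{-1}g_k*(K_k-K_{k-1})$ have mass zero and norm at most
\[
C\min\{1/(kB),\,1/(\sigma\sqrt k)\}.
\]
For them $w_k\|\phi_k\|^2\leq CL/(kB)$. Consequently $V'(y)-\NN'(y-m)$ has variance proxy $CL^4m/B$, and the first sum in (\ref{corr}) has variance proxy $CL^4mB$. The last term in (\ref{corr}) has variance proxy $C\nu m^2/n\leq CmB$.

The condition $B\geq B_*$ says exactly that $L^3\sqrt{m/B}\leq\eps^2B$. Therefore, w.o.p., the function $\tU=U-V$ satisfies on $I'$
\begin{equation}\label{clean}
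\tU'=x+O(\eps^2B),\qquad \tU(z+m)=\Gamma(\tU-F)(z)+c_N+O(\eps^2B^2).
\end{equation}
The rest of the argument is deterministic. It takes place well inside~$I'$.

\medskip\noindent\underline{Step 3}. Let $r=B/\eps^2$, and let $\bU(z)$ be the average of $\tU$ over $[z-r,z+r]$. Then $|\bU-\tU|\leq2Br$, $|\bU'|\leq2B$ and $|\bU''|\leq2\eps^2$. The average of $F$ over $[z-r,z+r]$ is at least
\[
\frac1{2r}\int_{z-r+B}^{z+r-B}\frac{x(y)^2}2\,dy\geq\frac12\bU'(z)^2-C\eps^2B^2,
\]
by the properties of $f_y$ and Jensen's inequality. Averaging (\ref{clean}), we get
\[
\bU(z+m)\leq\Gamma\big(\bU-\tfrac12\bU'^2\big)(z)+c_N+C\eps^2B^2.
\]
For $0\leq j\leq n$ put $\Phi_j(y)=\frac12(\bU(y+j\theta)+\bU(y-j\theta))$. Write $\bU'(y\pm j\theta)=a\pm b$, so that $a=\Phi_j'(y)$. The mean of the values of $\bU-\frac12\bU'^2$ at the two points $y\pm(j+1)\theta$ equals
\[
\Phi_j(y)+\theta b-\tfrac12a^2-\tfrac12b^2+O(\eps^2B^2).
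\]
Since $\theta b-b^2/2\leq\theta^2/2\leq\eps^2B^2$, we obtain
\begin{equation}\label{sub}
\Phi_{j+1}(z+m)\leq\Gamma\big(\Phi_j-\tfrac12\Phi_j'^2\big)(z)+c_N+C\eps^2B^2.
\end{equation}

The map $\tU\mapsto\tU-F$ is not monotone, but (\ref{onesided}) provides a substitute. We claim that if $G:=\tU-\Phi_j+e\geq0$ on $[z-4B,z+4B]$ for a constant~$e$, then
\begin{equation}\label{super}
\tU(z)-F(z)\geq\Phi_j(z)-\tfrac12\Phi_j'(z)^2-e-C\eps^2B^2.
\end{equation}
To see this, put $a=\Phi_j'(z)$ and $d=\max_{|y-z|\leq B}|x(y)-a|$. By (\ref{Flip}) it suffices to show that $G(z)\geq2Bd-C\eps^2B^2$. On $[z-4B,z+4B]$ we have $G'=x-a+O(\eps^2B)$.

Suppose that $x(y)-a=d$ for some $y$ with $|y-z|\leq B$. By (\ref{onesided}), $x-a\geq d-C\eps^2B$ on $[z-4B,z-B]$, while $x-a\geq-d$ on $[z-B,z]$. Hence
\[
G(z)\geq G(z-4B)+3Bd-Bd-C\eps^2B^2\geq 2Bd-C\eps^2B^2 .
\]
If instead $x(y)-a=-d$, the same argument on $[z,z+4B]$ gives $0\leq G(z+4B)\leq G(z)-2Bd+C\eps^2B^2$. This proves~(\ref{super}).

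Combining (\ref{sub}), (\ref{super}) and (\ref{clean}), we get by induction on $j\leq n$ that
\[
\Phi_j(z)-\tU(z)\leq2Br+Cj\eps^2B^2\qquad\mbox{for }|z-t|\leq(9n-2j)m .
\]
Let $h=m2^{-i}\geq B\eps^{-3}$, with $i\geq0$. Then $h=j\theta$ for an integer $j\leq n$, and so
\begin{equation}\label{semi}
\tU(z+h)+\tU(z-h)-2\tU(z)\leq C\eps Bh\qquad\mbox{for }|z-t|\leq m.
\end{equation}

\medskip\noindent\underline{Step 4}. Put $Q_h^\pm=(\tU(t\pm h)-\tU(t))/h$. By (\ref{clean}),
\[
|Q_m^\pm|\leq C(B\sigma+B^2+m)/m\leq\eps B.
\]
By (\ref{semi}) with $z=t\pm h$, we have $Q_h^\pm\geq Q_{2h}^\pm-C\eps B$. Going down to the value $h=m2^{-i}\in[B\eps^{-3},2B\eps^{-3})$, we get $Q_h^\pm\geq-C\eps BL$. On the other hand, (\ref{onesided}) and (\ref{clean}) give $Q_h^\pm\leq\pm x(t)+C\eps B$ for this~$h$. Thus $|x(t)|\leq C\eps BL\leq B/2$.
\qed

Start from Lemma~\ref{l_rough}\,(iii), and apply Lemma~\ref{l_half} with $B=2^iB_*$ for decreasing~$i$. Each application shortens the time interval by at most $40L^2m^2/B$ at either end, and these losses add up to $o(N^{5/6})$. So, from any initial configuration, w.o.p.
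\begin{equation}\label{apriori}
|\ell_t-m|\leq B_*\qquad\mbox{for }\tau(S)+N^{5/6}\leq t\leq N^3/2.
\end{equation}

From now on $B=B_*$. We fix a time $t_*\in[\tau(S)+2N^{5/6},N^2]$, shift the time axis so that $t_*$ becomes~$0$, and take $I=[-N^{5/6},N^{5/6}]$. When the chain is stationary, we use $t_*=N^2$ and $I=[-N,N]$. The errors in (\ref{errors}) are now $\tO(m^{1/2})$ and $\tO(m^{1/4})$.

Put ${\mathcal E}=\NN-\W-\Gamma F$, which is $\tO(m^{2/3})$ wherever (\ref{errors}) holds. Differentiating (\ref{main}) and iterating, we obtain for $K,T\geq1$
\begin{equation}\label{duh}
\Gamma^Kx(t)=\Gamma^{K+T}x(t-Tm)+\sum_{k=K}^{K+T-1}\big(g_k'*(\W+{\mathcal E})\big)(z_k),
\end{equation}
where $z_k=t-(k-K+1)m$.

\begin{lmm}\label{l_profile}
W.o.p., for $y,y'$ in the middle half of~$I$,
\begin{equation}\label{smooth}
x(y)=\Gamma x(y-m)+\tO(m^{1/4}),\quad x(y')-x(y)=\tO(m^{1/4}+m^{-1/4}|y'-y|).
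\end{equation}
Moreover, w.o.p.\ the configuration at time $0$ satisfies $\max_j|k_j-n_j|\leq CL\sqrt m$ and
\begin{equation}\label{profile}
k_j=p(\ell_{-j}-j)^++\tO(m^{1/4})\qquad\mbox{for }J\leq j\leq2m.
\end{equation}
\end{lmm}

\noindent{\it Proof.}
The first relation follows from (\ref{main}) and (\ref{errors}), since $|(\Gamma F)'|\leq CB^2/\sigma$. Now differentiate (\ref{duh}) in~$t$, with $K=1$ and $T=\lceil m^{1/6}\rceil$. The first term is $O(B/(\sigma\sqrt T))=\tO(m^{-1/4})$. Since $\|g_k''\|\leq C/(\sigma^2k)$, the contribution of $\mathcal E$ is $\tO(m^{-1/3})$. By Lemma~\ref{l_noise}, the contribution of $\W$ has variance proxy
\[
Cm\sum_kL\sigma\sqrt k\,(\sigma^2k)^{-2}=\tO(m^{-1/2}).
\]
So $(\Gamma x)'=\tO(m^{-1/4})$, and (\ref{smooth}) is proved.

By Lemma~\ref{l_rough}, $Y_{-a}(0)=p(m-a)^++O(D)$ for all~$a$. Sorting does not increase the uniform distance, so $|k_j-n_j|\leq CD\leq CL\sqrt m$.

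Both $k_j$ and $(\ell_{-j}-j)^+$ vanish for $j>m+B$, so let $J\leq j\leq m+B$. Take an integer $k\geq0$ with $|k-p(m-j)|\leq2B$, and let $\lambda(k)$ be the number of piles with more than $k$ cards at time~$0$. If $|a-j|>CD$, then $\1\{Y_{-a}(0)>k\}=\1\{a<j\}$, and the corresponding binomial probabilities are negligibly far from this value. For the other~$a$, (\ref{smooth}) gives $\ell_{-a-1}=\ell_{-j}+\tO(m^{1/4})$. By Lemma~\ref{l_count} and monotonicity in~$l$, up to an error $\tO(m^{1/4})$ the number $\lambda(k)$ lies between two values of the function
\[
l\mapsto\sum_{a\geq0}\Pr[\beta_l-\beta'_a>k]=p^{-1}\E(\beta_l-k)^+,
\]
taken at points $l=\ell_{-j}+\tO(m^{1/4})$. At these points $pl-k\geq pJ/2$, so the value is $l-k/p$ up to a negligible error. Thus $\lambda(k)=\ell_{-j}-k/p+\tO(m^{1/4})$. Since $k_j>k$ if and only if $\lambda(k)\geq j$, we get~(\ref{profile}).
\qed

Theorem~\ref{t_upper} follows from (\ref{apriori}) and (\ref{profile}), applied to the stationary chain.
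\qed

\subsection{Proof of Theorem~\ref{t_var}}\label{s_var}

In this section the chain is stationary. By (\ref{profile}), it is enough to treat $\ell_0$, provided we also show that $\E\ell_0=m+O(1)$. We begin with part~(ii). The next lemma will also be used for the mixing time.

\begin{lmm}\label{l_anti}
Fix $\delta\in(0,1/24)$, and let $t$ be an integer with $|t|\leq m$.
\begin{itemize}
\item[(i)] For $K=1$ and for $K=\lfloor m^{1-2\delta}\rfloor$,
\[
\sup_a\Pr\big[|\Gamma^Kx(t)-a|\leq m^{1/3-2\delta}\big]\to0 .
\]
\item[(ii)] For $K=\lfloor m^{1-2\delta}\rfloor$ and $T=\lceil m^{2/3-7\delta}\rceil$, w.o.p.
\[
\Gamma^Kx(t)=\Gamma^{K+T}x(t-Tm)+\tO(m^{1/3-3\delta}).
\]
\end{itemize}
\end{lmm}

\noindent{\it Proof.}
Put $\Lambda=\sum_{k=K}^{K+T-1}1/(\sigma\sqrt k)$. In (\ref{duh}), $\mathcal E$ contributes $\tO(m^{2/3}\Lambda)$. By Lemma~\ref{l_noise}, $W^\circ$ contributes $\tO(m^{1/4})$ and $W$ contributes $\tO(\sqrt{m\Lambda})$. In case (ii) we have $\Lambda\asymp m^{-1/3-6\delta}$, and the claim follows.

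For (i), take $T=\lceil m^{1/3-4\delta}\rceil$ if $K=1$, and $T=\lceil m^{2/3-3\delta}\rceil$ otherwise. Then $\Lambda\asymp m^{-1/3-2\delta}$, so $\mathcal E$ and $W^\circ$ contribute $\tO(m^{1/3-2\delta})$. Up to a negligible error, the contribution of $W$ is
\[
\sum_{0<u-s\leq m}(\phi(u)-\phi(s))\eta_{s,u},\qquad\mbox{where }\phi(i)=\sum_kg_k(i-z_k).
\]
Let $t'=t-Tm+\lfloor m/2\rfloor$. The first term in (\ref{duh}) is negligibly far from an $\F_{t'}$-measurable variable. The part of the above sum with $u>t'$ is independent of $\F_{t'}$ and has bounded coefficients. Its variance is at least $cm\Lambda\asymp m^{2/3-2\delta}$, as one sees from the pairs with $|s-z_k|\leq\sigma\sqrt k$ and $m/2<u-z_k\leq3m/4$. By the Berry--Esseen theorem, the probability in (i) is $\tO(m^{-\delta})$.
\qed

The case $K=1$ and the first relation in (\ref{smooth}) prove Theorem~\ref{t_var}\,(ii).

We turn to part (i). Put $v=\E x(0)^2$ and $X=\sigma^{2/3}\asymp m^{1/3}$. All variables whose expectations we take are polynomially bounded, so events of negligible probability can be ignored. By (\ref{Flip}) and (\ref{smooth}), w.o.p.
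\begin{equation}\label{Fsq}
\Gamma F(z)=x(z)^2/2+\tO(m^{7/12})
\end{equation}
for $|z|\leq N/4$. Take expectations in (\ref{main}), using stationarity and $\E\W=0$. This gives $c_N-m\E x(0)=v/2+\tO(m^{7/12})$. Hence $\E x(0)=O(1)$, and for $n\leq m^{3/4}$
\begin{equation}\label{mean}
\E[U(-nm)-U(0)+nc_N]=n\big(v/2+\tO(m^{7/12})\big).
\end{equation}
Since $X^2\sim2q^{2/3}N^{1/3}/p$, it remains to prove that $v/2\sim\alpha X^2L/6$. We do this by comparing the left side of (\ref{mean}) with an optimization problem over paths.

For a path $\gamma=(\gamma_0,\ldots,\gamma_n)$ write
\[
W[\gamma]=\sum_{j=0}^{n-1}W(\gamma_j-(j+1)m),
\]
and similarly for other fields. Let $n=MT\leq m^{3/4}$, where $T\geq m^{1/3}$ is an integer and $M$ is a power of two with $\ln M\sim L/6$. For an integer sequence $h=(h_0,\ldots,h_M)$ with $h_0=0$ put
\[
\hat h_j=h_{\lfloor j/T\rfloor},\qquad\D(h)=\frac1{2T}\sum_{i=1}^M(h_i-h_{i-1})^2.
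\]
For a set $\H$ of such sequences and a fixed $b\in(0,1]$, let
\[
{\mathcal A}(\H,b)=\E\max_{h\in\H}\big(-W[\hat h]-b\D(h)\big).
\]

\begin{lmm}\label{l_gauss}
\begin{itemize}
\item[(i)] If $n\geq m^{2/3}L$, and $|h_i-h_{i-1}|=o(m)$ uniformly on~$\H$, then ${\mathcal A}(\H,b)\leq(\alpha b^{-1/3}/6+o(1))nX^2L$.
\item[(ii)] If $n\leq m^{2/3}/L$ and $\H=\{h:h_M=0,\ \D(h)\leq nX^2L^{3/2}\}$, then ${\mathcal A}(\H,1)\geq(\alpha/6-o(1))nX^2L$.
\end{itemize}
\end{lmm}

\noindent{\it Proof.}
In case (ii),
\begin{equation}\label{length}
\sum_i|h_i-h_{i-1}|\leq\sqrt{2n\D(h)}\leq2nXL^{3/4}=o(m).
\end{equation}
So in both cases all increments are at most $\omega m$, where $\omega\to0$, and $\ln|\H|\leq CML$. In case (ii) we may also assume that $|h_i|\leq\omega m$. We have
\[
-W[\hat h]=\sum_{0<u-s\leq m}a_{s,u}(h)\eta_{s,u},
\]
where $a_{s,u}(h)$ counts the points $\hat h_j-(j+1)m$ in $[s,u)$. This count is at most~$2$, and it is at most $1$ if $u-s\leq(1-\omega)m$.

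First we replace the $\eta_{s,u}$ by independent centered Gaussian variables of variance $q/p$, by Lindeberg's method as in~\cite{Ch}. Approximate the maximum by $\lambda^{-1}\ln\sum_he^{\lambda(\cdot)}$ with $\lambda=m^{-5/6}$. This costs at most $CML/\lambda$. The new function depends on at most $Cnm^2$ coins, and its third derivative in each is $O(\lambda^2)$. So the replacement changes $\mathcal A$ by $O(ML/\lambda+\lambda^2nm^2)=o(nX^2)$.

Next we compute the variances of increments. For $1\leq d\leq m$,
\[
\sum_s|a_{s,s+d}(h)-a_{s,s+d}(h')|\leq2T\sum_{i=1}^{M-1}|h_i-h_i'|.
\]
In case (ii) equality holds for $2\omega m\leq d\leq(1-2\omega)m$. Therefore
\[
\Var(W[\hat h]-W[\hat h'])\leq(1+o(1))\sigma^2T\sum_{i=1}^{M-1}|h_i-h_i'|,
\]
with asymptotic equality in case (ii). Recall the Sudakov--Fernique inequality \cite[Theorem~2.2.3]{AT}: of two Gaussian vectors with the same means, the one with larger increment variances has the larger expected maximum. It allows us to replace $-W[\hat h]$ by $(1+o(1))\sigma\sqrt T\sum_{i=1}^{M-1}{\mathcal B}_i(h_i)$, for an upper bound in case (i) and for a lower bound in case~(ii). By Brownian scaling,
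\begin{equation}\label{scaling}
\max_{h\ {\rm real},\ h_0=h_M=0}\Big(\sigma\sqrt T\sum_{i=1}^{M-1}{\mathcal B}_i(h_i)-b\D(h)\Big)\ \stackrel{\rm law}=\ b^{-1/3}X^2T{\mathcal M}_M .
\end{equation}

In case (i), first fix the value of $h_M$. Subtracting the linear function $ih_M/M$ from $h$ does not increase~$\D$, and it changes the law of the Brownian term only by a centered variable not depending on~$h$. So (\ref{scaling}) and the result quoted after (\ref{opw}) give the required bound for this value of~$h_M$. There are polynomially many values of $h_M$, and $\Var W[\hat h]\leq Cnm^2$. By Gaussian concentration, maximizing over $h_M$ adds at most $Cm\sqrt{nL}=O(nX^2)$.

In case (ii), with probability tending to one the maximizer in (\ref{scaling}) has value $(\alpha/6+o(1))nX^2L$ and satisfies $\D=O(nX^2L)$. Round it to integers. This changes $\D$ by $o(nX^2)$. With probability tending to one it changes the Brownian term by at most $\sigma\sqrt TML=o(nX^2)$. The rounded sequence belongs to~$\H$. Finally, the Brownian maximum over $\H$ is always nonnegative, because $0\in\H$. This proves~(ii).
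\qed

\noindent\underline{Upper bound for $v$}. Let $Z$ now be a standard Gaussian variable conditioned on $|Z|\leq L$. For fixed $U$ and $|z|\leq N/4$, put $\Theta=(U(z+\sigma Z)-U(z))/\sigma^2$. Then $\Theta=\tO(m^{-1/6})$, and $\sigma\Theta=x(z)Z+\tO(m^{1/4})$ by (\ref{smooth}). We use the expansion
\[
-\ln\E_Ze^{-\Theta}=\E_Z\Theta-\tfrac12\Var_Z\Theta+O(\sup|\Theta|^3).
\]
Together with (\ref{Fsq}), it turns (\ref{main}) into
\[
U(z+m)=-\sigma^2\ln\E_Ze^{-U(z+\sigma Z)/\sigma^2}+c_N+\W(z)+\tO(m^{7/12}).
\]

Take $T=\lceil m^{1/3}\rceil$ and $M\asymp m^{1/3}L^5$, and iterate this relation $n=MT$ times. Let $\gamma$ be a random walk from $0$ with steps distributed as $\sigma Z$, independent of the game. The iteration ends with the term $U(\gamma_n-nm)$. By (\ref{main}) and Lemma~\ref{l_noise}, $U(z+m)-U(z)=\tO(m)$ w.o.p. Hence
\[
|U(\gamma_n-nm)-U(-nm)|\leq mB+\tO(n\sigma)=O(nX^2).
\]
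So (\ref{mean}) yields
\begin{equation}\label{polymer}
nv/2=\sigma^2\,\E\ln\E_\gamma e^{-\W[\gamma]/\sigma^2}+O(nX^2).
\end{equation}

Put $h_i=\lfloor\gamma_{iT}\rfloor$, let $\H$ be the set of possible values of~$h$, and fix $b<1$. By Jensen's inequality, the first term on the right of (\ref{polymer}) is at most
\[
{\mathcal A}(\H,b)+\sigma^2\ln\E_\gamma\E\exp\big((b\D(h)+W[\hat h]-\W[\gamma])/\sigma^2\big).
\]
Let $\mu_i=\max_{0\leq j\leq T}|\gamma_{(i-1)T+j}-\gamma_{(i-1)T}|/(\sigma\sqrt T)$. These variables are independent, with $\Pr[\mu_i>y]\leq2e^{-y^2/2}$, and $\D(h)/\sigma^2\leq\sum_i(\mu_i+1)^2/2$. For fixed~$\gamma$, Lemma~\ref{l_noise} shows that $W[\hat h]-\W[\gamma]$ has variance proxy
\[
Cm\sum_{j<n}(|\gamma_j-\hat h_j|+D)\leq C\sigma^4\sum_i(\mu_i+1).
\]
So the double expectation is at most
\[
\prod_{i=1}^M\E\exp\big(b(\mu_i+1)^2/2+C(\mu_i+1)\big)\leq e^{C(b)M}.
\]
As $\sigma^2M=O(nX^2)$, Lemma~\ref{l_gauss}\,(i) gives $v/2\leq(\alpha b^{-1/3}/6+o(1))X^2L$. Now let $b\uparrow1$.

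\medskip\noindent\underline{Lower bound for $v$}. Take $T\asymp m^{1/3}L^5$ and $M\asymp m^{1/3}L^{-6}$ with $n=MT\leq m^{2/3}/L$, and let $\H$ be as in Lemma~\ref{l_gauss}\,(ii). Put $r=XT$, and let $\bU$ and $\bar\W$ be the averages of $U$ and $\W$ over $[z-r,z+r]$. Then $|\bU''|\leq B/r$, and $\sigma^2B/r=O(X^2)$. By (\ref{main}), (\ref{Fsq}) and Jensen's inequality, for $|z|\leq N/5$ and all real $a$,
\begin{align*}
\bU(z+m)&\leq\bU(z)-\tfrac12\bU'(z)^2+c_N+\bar\W(z)+CX^2\\
&\leq\bU(z+a)+\tfrac12(1+B/r)a^2+c_N+\bar\W(z)+CX^2.
\end{align*}
For $h\in\H$, let $\tilde h$ be the piecewise linear path with $\tilde h_{iT}=h_i$. Summing the last inequality along $\tilde h$ gives
\[
\bU(-nm)-\bU(0)+nc_N\geq-\bar\W[\tilde h]-\D(h)-CnX^2.
\]
By Lemma~\ref{l_noise} and (\ref{length}), the difference $\bar\W[\tilde h]-W[\hat h]$ has variance proxy
\[
Cm\sum_{j<n}(|\tilde h_j-\hat h_j|+r)\leq CnTX^4L^{3/4}.
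\]
Since $\ln|\H|\leq CML$, its expected maximum over $\H$ is $O(nX^2L^{7/8})$. Relation (\ref{mean}) holds for $\bU$ as well. Hence $nv/2\geq{\mathcal A}(\H,1)-o(nX^2L)$, and Lemma~\ref{l_gauss}\,(ii) completes the proof of Theorem~\ref{t_var}.
\qed

\subsection{Proof of Theorem~\ref{t_mix}}\label{s_mix}

Regard two configurations $\lambda,\mu$ as nonincreasing vectors in ${\mathbb Z}^N$, and put $A(\lambda,\mu)=\frac12\sum_i|\lambda_i-\mu_i|$.

\begin{lmm}\label{l_couple}
For $\lambda\neq\mu$, one move from $\lambda$ and one move from $\mu$ can be coupled so that the resulting configurations satisfy
\[
\E\sqrt{A(\lambda',\mu')}\leq\Big(1-\frac{pq}{4\|\lambda-\mu\|_2^2}\Big)\sqrt{A(\lambda,\mu)}.
\]
\end{lmm}

\noindent{\it Proof.}
Write $A=A(\lambda,\mu)$. Let $\kappa$ be the smaller of the sizes of the sets $\{i:\lambda_i>\mu_i\}$ and $\{j:\lambda_j<\mu_j\}$. The sum of $|\lambda_i-\mu_i|$ over either set is~$A$, so $A^2/\|\lambda-\mu\|_2^2\leq\kappa\leq A$. Form $\kappa$ disjoint pairs $(i,j)$, with $i$ in the first set and $j$ in the second.

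Move $\lambda$ using coins $\xi_1,\ldots,\xi_N$. Move $\mu$ using the coins $\xi'$ obtained by exchanging $\xi_i$ and $\xi_j$ in each pair. The old piles of $\lambda$ become $(\lambda_i-\xi_i)^+$, and the new pile has $\sum_i\xi_i-\sum_i(\lambda_i-\xi_i)^-$ cards; similarly for~$\mu$. Now $\sum\xi_i=\sum\xi_i'$, we have $|a^+-b^+|+|a^--b^-|=|a-b|$, and sorting does not increase the $\ell^1$ distance. Therefore
\[
A(\lambda',\mu')\leq\frac12\sum_i|\lambda_i-\xi_i-\mu_i+\xi_i'|=A+\sum_{{\rm pairs}\ (i,j)}(\xi_j-\xi_i).
\]
The last sum is symmetric, has variance $2pq\kappa$, and is at most $A$ in absolute value. It remains to use the inequality $\frac12(\sqrt{1+y}+\sqrt{1-y})\leq1-y^2/8$, valid for $|y|\leq1$.
\qed

Couple the chain started from $S$ with a stationary chain as in Lemma~\ref{l_couple}, using the same coins once they meet. Let $a_t$ be the expectation of $\sqrt A$ after $t$ moves, so that $a_t\leq\sqrt N$. For $\tau(S)+2N^{5/6}\leq t\leq N^2$, we apply (\ref{apriori}) and Lemma~\ref{l_profile} to each chain. They show that w.o.p.\ the squared $\ell^2$ distance between the two configurations is at most $C(mB_*^2+JL^2m)\leq CmB_*^2$. Thus
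\[
a_{t+1}\leq\big(1-c/(mB_*^2)\big)a_t+e^{-cL^2}.
\]
After $CmB_*^2L=O(N^{5/6}L^{31/3})$ further moves we have $a_t\leq1/N$. Since $\dist(S,t)\leq a_t$ and $\dist(S,t)$ is nonincreasing in~$t$, this proves the upper bound in~(i).

Now let $1\leq t\leq\tau(S)-N^{1/2}L$. If $\tau(S)=k_1/p$, follow the largest initial pile; otherwise follow the pile created by the first move. By Hoeffding's inequality, w.o.p.\ this pile still has at least $pN^{1/2}L/2$ cards at time~$t$. By Lemma~\ref{l_profile}, configurations with such a pile have negligible $\pi$-measure. This gives the lower bound in (i); the case $t=0$ is immediate from Theorem~\ref{t_upper} and Lemma~\ref{l_profile}.

For (ii), consider the stationary chain with the shifted time of Section~\ref{s_var}. Take $\delta,K,T$ as in Lemma~\ref{l_anti}\,(ii), and $t=-\lfloor m/2\rfloor$. Define a function of the configuration by
\[
f(S)=\sum_{m/4\leq j\leq3m/4}(k_j/p+j-m)\int_{-j}^{-j+1}g_K(t-y)\,dy .
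\]
By (\ref{profile}), $f(S_0)=\Gamma^Kx(t)+\tO(m^{1/4})$ w.o.p. So Lemma~\ref{l_anti}\,(i) shows that
\[
\sup_a\pi\big(|f-a|\leq\tfrac12m^{1/3-2\delta}\big)\to0 .
\]
On the other hand, by Lemma~\ref{l_anti}\,(ii), w.o.p.\ $f(S_0)$ is within $\frac12m^{1/3-2\delta}$ of an $\F_{-Tm}$-measurable variable. Thus, with probability tending to one, the conditional law of $S_0$ given $\F_{-Tm}$ gives mass $1-o(1)$ to a set of $\pi$-measure $o(1)$. By the Markov property, $\E\dist(S_{-Tm},Tm)\to1$. Since $Tm\geq m^{5/3-7\delta}$ and $\delta$ is arbitrarily small, (ii) follows.
\qed

\section{Final remarks}

The logarithm in Theorem~\ref{t_var} arises because all dyadic scales between $m^{2/3}$ and $m$ contribute to the variance. This suggests that $(\ell(S)-m)/(N^{1/6}\sqrt{\ln N})$ is asymptotically Gaussian. We have not proved this, nor that the variable stays away from zero in probability; Theorem~\ref{t_var}\,(ii) loses a factor $N^{o(1)}$.

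The powers of the logarithm in Theorems~\ref{t_upper} and~\ref{t_mix} come from union bounds and are surely not optimal. We expect the mixing time from a typical configuration to be of order exactly $N^{5/6}$. For the game started from a single pile, Theorem~\ref{t_mix} bounds the cutoff window by $N^{5/6}\ln^{11}N$. The true window may be much smaller, since the other cards have time to approach equilibrium while that pile is being used up.

\end{document}
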